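\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tmix}{t_{\textsc{mix}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Almost transitive expanders without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
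A conjecture of Peres predicts that simple random walk exhibits cutoff on every
sequence of vertex-transitive expanders of bounded degree. Expanders without
cutoff are known to exist, and this has been attributed to their lack of
symmetry. We show that an overwhelming amount of symmetry is still not enough.
We construct simple regular expanders of bounded degree on $N$ vertices, whose
automorphism group has only $O(\log\log N)$ orbits, and on which cutoff fails
from every starting point. For any fixed $k\ge2$, the same construction gives
expanders without cutoff that have at most $k$ orbits and degree
$O((\log N)^{1/k})$. The conjecture itself, which concerns one orbit and bounded
degree, is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $X$ be a simple $d$-regular graph with $N$ vertices, let $P$ be the
transition matrix of simple random walk on $X$, and let $\pi$ be the uniform law
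on the vertices. For a vertex $a$, a time $t$ and a precision
$0<\varepsilon<1$, set
\[
\cD_a(t):=\|P^t(a,\cdot)-\pi\|_{\textsc{tv}},\qquad
\tmix(\varepsilon):=\inf\Big\{t:\max_a\cD_a(t)<\varepsilon\Big\}.
\]
A sequence of graphs exhibits \emph{cutoff} when
$\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for each fixed $\varepsilon$. Write
$\lambda(X)$ for the norm of $P$ on functions with mean zero. The graphs are
\emph{expanders} if $\lambda(X)$ stays bounded away from $1$. We always say
explicitly whether the degree is bounded.

Expansion alone does not force cutoff \cite{LS2}. Peres conjectured that it does
as soon as the degree is bounded and the graphs are vertex-transitive; see
\cite[Conjecture 6.1]{LS1} and \cite[Problem 2.3]{Salez}. We measure the defect
of transitivity by the number of orbits of $\mathrm{Aut}(X)$ on the vertices.
This number ranges from $1$ for a transitive graph to $N$ for a graph without
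symmetry.

\subsection{Result}
We construct a family with two parameters. The first, $b$, sets the degree, and
the second, $k$, bounds the number of orbits.

\begin{theorem}[Few orbits, no cutoff]\label{thm:main}
There are absolute constants $A,b_0,n_0\in\mathbb N$ and $\gamma,\varepsilon>0$
with the following property. Let $b\ge b_0$ be a power of $256$, let $k\ge2$, and
suppose that $n:=b^k\ge n_0$. Then there is a simple $Ab$-regular graph $X$ on
$N$ vertices, with $\log_2N=280\,n+O(\log n)$, such that:
\begin{enumerate}[(i)]
\item $\mathrm{Aut}(X)$ has at most $k$ orbits, and one of them contains at least
$(1-1/b)N$ vertices;
\item $\lambda(X)\le1-\gamma$;
\item for every vertex $a$ and every integer $t\in[1.61\,n,\,1.7\,n]$,
\[
\varepsilon\le\cD_a(t)\le1-\varepsilon .
\]
\end{enumerate}
\end{theorem}

By (iii), the ratio $\tmix(\varepsilon/2)/\tmix(1-\varepsilon/2)$ exceeds $1.05$
for large $n$. Letting $k\to\infty$ with $b$ fixed gives the case of main
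interest.

\begin{corollary}[Bounded degree]\label{co:bounded}
For every $\delta>0$, there are $d\in\mathbb N$ and a sequence of simple
$d$-regular expanders without cutoff, whose automorphism groups have at most
$\delta\log\log N$ orbits, one of which contains at least $(1-\delta)N$ vertices.
\end{corollary}

Letting $b\to\infty$ with $k$ fixed gives the other extreme.

\begin{corollary}[Boundedly many orbits]\label{co:orbits}
For every $k\ge2$, there is a sequence of simple regular expanders of degree
$O((\log N)^{1/k})$ without cutoff, whose automorphism groups have at most $k$
orbits, one of which contains $(1-o(1))N$ vertices.
\end{corollary}

\subsection{Comments}
The usual way to destroy cutoff is to add a move that is used only $O(1)$ times
before mixing, and that sends the chain straight to equilibrium. On a graph of
bounded degree no such move exists, since one step adds only $O(1)$ to the
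entropy. Our rare moves produce almost no entropy themselves. The walk lives in
a space of dimension $\Theta(n)$, and most of the randomness it receives is
wasted in directions that are already random. A rare move changes the directions
being randomized, so that the \emph{next} $\Theta(n)$ steps become productive.
The whole mechanism is invariant under a group of order $N^{1-o(1)}$.

\begin{remark}[Distance to the conjecture]\label{rk:limit}
Theorem \ref{thm:main} falls short of disproving Peres's conjecture, and no
argument based on a rarely used orbit of edges can do so. Indeed, in a connected
$d$-regular graph with $k$ orbits of vertices, the sizes of adjacent orbits are
within a factor $d$. Each orbit thus has at least $N/(kd^{k-1})$ vertices, and
each orbit of edges contains at least a fraction $1/(kd^k)$ of the edges. If the
stationary walk uses such an orbit $O(1)$ times on average before time
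$\tmix(1/4)=\Omega(\log N/\log d)$, then $k\log d=\Omega(\log\log N)$. Theorem
\ref{thm:main} attains this order, since its graphs satisfy
$k\log d=(1+O(1/\log b))\log\log N$. This is a limitation of the mechanism. We do
not claim that cutoff holds below this threshold.
\end{remark}

\begin{remark}[Lazy walks]
The conjecture is sometimes stated for the lazy walk. Our results apply to that
walk too, with time multiplied by $2+o(1)$. The upper bound in (iii) carries over
by convexity. The lower bound carries over because Section \ref{sec:lower}
confines the entire trajectory to a set of $o(N)$ vertices.
\end{remark}

\subsection{Related work}
On sparse random graphs, cutoff was proved by Lubetzky and Sly \cite{LS1} in the
regular case. For prescribed degrees, it is due to Ben-Hamou and Salez \cite{BS}
for the non-backtracking walk, and to Berestycki, Lubetzky, Peres and Sly
\cite{BLPS} for the simple walk. Among deterministic graphs, it holds on all
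Ramanujan graphs \cite{LP} and, more generally, on long-range expanders
\cite{Alt}. The latter paper also records that Peres's conjecture is open. Salez
\cite{SalezVar} showed that cutoff on bounded-degree expanders is equivalent to a
concentration property of entropy.

The closest negative results are the following. Lubetzky and Sly \cite{LS2} built
bounded-degree expanders without cutoff, and they mention another example due to
Peres and Wilson. The asymmetry of such constructions is the reason offered in
\cite{LS1} for believing the conjecture. Pak's example (see
\cite[Chapter 18]{LPW}), which introduced the idea of a rare move, can be made
transitive but lets the chain jump to every state. Blachar, Hermon and Salez
\cite{BHS} recently made it sparse. They found abelian Cayley graphs that satisfy
the product condition without cutoff, with degree $a_N\log N$ for an arbitrarily
slowly diverging $a_N$. They also proved that no abelian example of degree
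$O(\log N)$ exists. The effect on cutoff of a random matching with small weight
is studied in \cite{BHSS}. We know of no earlier published example that combines
expansion, bounded degree and so few orbits.

Our construction borrows several ideas. Trees with an expander on their leaves
appear in \cite{LS2}. The proof of expansion for a semidirect product is the
zig-zag argument of Alon, Lubotzky and Wigderson \cite{ALW}. The generators are
Morgenstern's \cite{Mor}. We exploit the fact that they nearly preserve a large
subspace in characteristic $2$, which expanding generators cannot do in an
irreducible complex representation \cite{LZ}.

\section{Proof outline}

Let $R$ be a field with $q^n$ elements, where $q$ is a large power of $2$. The
group $\Lambda=\SL_2(R)$ has about $q^{3n}$ elements. It acts by left
multiplication on $V=M_2(R)$, which has dimension $4n$ over $\F_q$. Most steps of
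our walk are \emph{strides} in the group $V\rtimes\Lambda$. A stride multiplies
the $\Lambda$-coordinate $g$ by one of about $q^2$ generators, and adds to the
$V$-coordinate random elements of $gE$, for a small subgroup $E\subset V$. By the
Ramanujan property, the $\Lambda$-coordinate mixes after about $1.5\,n$ strides.

The subgroup $E$ lies in a subspace $S$ of dimension at most $0.1\,n$, which each
generator moves by only $2$ dimensions. Given the first $t$ generators, the
$V$-coordinate is therefore confined to a subspace of dimension $0.1\,n+2t$. The
walk can then reach only about $q^{2t}\cdot q^{0.1n+2t}$ of the $q^{7n}$ elements
of the group. Hence it is far from mixed at time $1.7\,n$.

Over a short time interval, however, this confinement is not yet felt, and the
randomized subspace grows much faster. Suppose that the $\Lambda$-coordinate is
multiplied by a generic element of $\Lambda$ before each of a bounded number of
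such intervals. The corresponding subspaces are then in general position, and
they span $V$ by time $1.6\,n$. We call these multiplications \emph{shortcuts}.

It remains to make shortcuts occur at rate $\Theta(1/n)$, so that both scenarios
have positive probability. For this we add a coordinate that lives on a
$b$-ary tree with $k$ levels, and we allow shortcuts only at the root. The tree
carries an expander on its leaves, and a group acts transitively on each level.

All dimensions below are over $\F_q$. The constants $c,C,c_0,\gamma_0$ are
positive and absolute. Asymptotic statements refer to $n\to\infty$ and are
uniform in $b$, $k$ and the starting vertex. We fix once and for all
\[
q:=2^{40},\qquad A:=q^{25}(q+1)+2,\qquad K:=400,\qquad L:=\lfloor n/500\rfloor .
\]

\section{The construction}

\subsection{The generators}
Let $c\mapsto\bar c=c^q$ be the conjugation of $\F_{q^2}$, applied to
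polynomials in $\F_{q^2}[x]$ coefficient by coefficient. The matrices
\[
[\alpha,\beta]:=\begin{pmatrix}\alpha&\beta\\ x\bar\beta&\bar\alpha\end{pmatrix},
\qquad\alpha,\beta\in\F_{q^2}[x],
\]
form an $\F_q[x]$-algebra $\cO$. Define
$\deg[\alpha,\beta]:=\max(2\deg\alpha,\,2\deg\beta+1)$. This is the degree of the
determinant $\alpha\bar\alpha+x\beta\bar\beta\in\F_q[x]$, so it is additive over
products. The space $\cO_r$ of elements of degree at most $r$ has dimension
$2(r+1)$.

Set $z:=1+x$. For each of the $q+1$ elements $c\in\F_{q^2}$ with $c\bar c=1$, let
$\xi_c:=[1,c]$. Then $\deg\xi_c=1$, $\det\xi_c=z$ and $\xi_c^2=z$.

Choose an irreducible $f\in\F_q[x]$ of degree $n$, and let $R:=\F_q[x]/(f)$. As
$n$ is even, we may fix an embedding $\F_{q^2}\subset R$. Entrywise reduction
gives a ring homomorphism $\rho\colon\cO[1/z]\to M_2(R)$. Looking at
determinants, we see that
\begin{equation}\label{eq:inv}
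\rho(w)\text{ is invertible for every non-zero }w\in\cO_{n-1}.
\end{equation}
In particular, $\rho$ is injective on $\cO_{n-1}$. Let $\Lambda:=\SL_2(R)$, which
in characteristic $2$ is isomorphic to $\mathrm{PGL}_2(R)$. We use the following
result.

\begin{theorem}[{Morgenstern \cite[Theorem 5.13]{Mor}}]\label{thm:mor}
Let $q$ be a power of $2$ and let $f\in\F_q[x]$ be irreducible of even degree.
The Cayley graph of $\mathrm{PGL}_2(R)$ with respect to the $q+1$ involutions
$\rho(\xi_c)$ is connected and non-bipartite, and its non-trivial adjacency
eigenvalues lie in $[-2\sqrt q,2\sqrt q]$.
\end{theorem}

Our generators are the products of two distinct such involutions:
\[
\Sigma:=\{\rho(z^{-1}\xi_c\xi_{c'}):c\ne c'\}\subset\Lambda .
\]
Since $\xi_c\xi_{c'}=[1+xc/c',\,c+c']$, these $q(q+1)$ matrices are distinct and
none is scalar. The set $\Sigma$ is closed under inversion. Let $M$ be the
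transition operator of the random walk on $\Lambda$ with uniform steps in
$\Sigma$. If $H$ is the adjacency operator in Theorem \ref{thm:mor}, then
$M=(H^2-(q+1))/(q(q+1))$. Consequently,
\begin{equation}\label{eq:M}
\|M\varphi\|_2\le\frac3q\|\varphi\|_2\qquad
\text{for every $\varphi\colon\Lambda\to\mathbb C$ with mean zero.}
\end{equation}

\subsection{The group}
Let $V:=M_2(R)$, and let $G:=V\rtimes\Lambda$ with the product
\[
(v,g)(v',g'):=(v+gv',\,gg').
\]
We regard elements of $R$ as scalar matrices in $V$. Define
\[
E_0:=\operatorname{span}_{\F_q}\{x^{j(L+1)}:0\le j\le11\},\qquad
E:=E_0\oplus E_1,
\]
where $E_1$ is any additive subgroup of
$\operatorname{span}_{\F_q}\{x,\dots,x^L\}$ with $\sqrt b$ elements. Fix also
distinct non-zero polynomials $e_1,\dots,e_{2b}\in\F_q[x]$ of degree at most $L$.
Both choices are possible because $b\le n$. The group $E$ and the elements $e_j$
all belong to
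\[
S:=\rho\big(\cO_{22(L+1)}\big),\qquad\dim S=44(L+1)+2\le0.1\,n .
\]
The set of \emph{strides} is
\[
\cS:=\{(e,1)(0,s)(e',1):e,e'\in E,\ s\in\Sigma\}\subset G .
\]
It is closed under inversion. The stride above equals $(e+se',s)$. It determines
$(e,s,e')$, since $s$ is not scalar and so $E\cap sE=\{0\}$. Therefore
$|\cS|=|\Sigma||E|^2=(A-2)b$.

\subsection{The base}
Let $\Gamma(m)$ denote the kernel of the surjection $\SL_3(\Z)\to\SL_3(\Z/m\Z)$.
Write $b=2^{8r}$ and $h:=k-1$, and set
\[
B_i:=\Gamma(2)/\Gamma(2^{1+ri}),\qquad0\le i\le h .
\]
Then $|B_i|=b^i$. The projections $B_i\to B_{i-1}$ turn
$\cB:=B_0\sqcup\dots\sqcup B_h$ into a $b$-ary tree. Its root $o$ is the single
element of $B_0$, and its set of leaves is $B_h$. Note that
$b^{k-1}\le|\cB|\le b^k/(b-1)$.

The group $\Gamma(2)$ has finite index in $\SL_3(\Z)$, so it has property (T); see
\cite[Chapter 3]{Lub}. Hence it has a finite symmetric generating set $F$, not
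containing the identity, such that
\begin{equation}\label{eq:T}
\sum_{y\in B}\sum_{\sigma\in F}(\varphi(y)-\varphi(y\sigma))^2
\ \ge\ c\sum_{y\in B}\varphi(y)^2
\end{equation}
for every finite quotient $B$ of $\Gamma(2)$ and every
$\varphi\colon B\to\mathbb R$ with mean zero. As $|B_h|\ge\sqrt n$, the set
$F\cup\{1\}$ injects into $B_h$ when $n$ is large. We take $b_0\ge\max(2K,|F|)$
and put $m:=\lfloor b/|F|\rfloor$.

\subsection{The graph}
The graph depends on elements $u_1,\dots,u_K\in\Lambda$, which will be chosen in
Section \ref{sec:upper}. Its vertex set is $G\times\cB$. A vertex $(\theta,y)$ is
joined to $(\theta\delta,y')$ in each of the following cases:
\begin{enumerate}
\item[1.] (\emph{strides}) $y'=y$ and $\delta\in\cS$;
\item[2.] (\emph{tree edges}) $y'$ is the parent or a child of $y$, and
$\delta=(0,1)$;
\item[3.] (\emph{leaf edges}) $y\in B_h$, $y'\in yF$, and $\delta=(e_j,1)$ with
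$j\le m$;
\item[4.] (\emph{shortcuts}) $y=y'=o$, and $\delta=(0,u_i^{\pm1})$ with $i\le K$;
\item[5.] (\emph{fillers}) $y'=y$, and $\delta=(e_j,1)$ with $j\le\ell(y)$.
\end{enumerate}
Here $\ell(y)$ is chosen so that cases 2 to 5 provide exactly $2b$ edges. It
depends only on the level of $y$. Each $(e_j,1)$ is an involution, so we obtain
an undirected multigraph $X$ of degree $d=Ab$. It is simple provided that
\begin{equation}\label{eq:simple}
u_1^{\pm1},\dots,u_K^{\pm1}\text{ are $2K$ distinct elements outside }
\Sigma\cup\{1\}.
\end{equation}

We have $|G|=q^{4n}(q^{3n}-q^n)$, which gives the stated size of $N=|G||\cB|$.
The group $G\times B_h$ acts on $X$ by left multiplication, and its orbits are
the $k$ sets $G\times B_i$. The last of them contains a fraction
$b^{k-1}/|\cB|\ge1-1/b$ of the vertices. This proves (i).

Write $(v_t,g_t,y_t)$ for the position of the walk at time $t$. The coordinate
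$(y_t)$ is itself a Markov chain. Its transition matrix $Q$ is symmetric and does
not depend on $u_1,\dots,u_K$. Part (ii) of Theorem \ref{thm:main} is contained
in the next statement, which is proved in Section \ref{sec:expansion}.

\begin{proposition}[Expansion]\label{pr:expansion}
There is an absolute constant $\gamma_0\in(0,1/4)$ such that all non-trivial
eigenvalues of $Q$ lie in $[0,1-\gamma_0]$, and $\lambda(X)\le1-\gamma_0$ for
every choice of $u_1,\dots,u_K$.
\end{proposition}

We also need to know how often shortcuts are taken. The following estimate is
proved in Section \ref{sec:rare}.

\begin{lemma}[Shortcuts are rare]\label{lm:rare}
If $b_0$ is large enough, then from every starting vertex:
\begin{enumerate}[(a)]
\item with probability at least $1/2$, none of the first $2n$ steps is a
shortcut;
\item with probability at least $c_0$, one of the first $L$ steps is a shortcut.
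\end{enumerate}
\end{lemma}

\section{The lower bound}\label{sec:lower}

The key fact is that the generators nearly preserve $S$.

\begin{lemma}[Slow growth]\label{lm:slow}
For all $s_1,\dots,s_j\in\Sigma$,
\[
\dim\big(S+s_1S+s_1s_2S+\dots+s_1\cdots s_jS\big)\le0.1\,n+2j .
\]
\end{lemma}

\begin{proof}
Let $s=\rho(z^{-1}\xi_c\xi_{c'})$ and $r=22(L+1)$. Since $\xi_c^2=z$, we have
\[
S=\rho(z^{-1}\xi_c)\,\rho(\xi_c\cO_r),\qquad
sS=\rho(z^{-1}\xi_c)\,\rho(\xi_{c'}\cO_r).
\]
Both spaces lie in $\rho(z^{-1}\xi_c)\rho(\cO_{r+1})$, whose dimension is at most
$\dim S+2$. Thus $\dim(S+sS)\le\dim S+2$. Multiplying on the left by
$s_1\cdots s_{i-1}$ shows that the term $s_1\cdots s_iS$ adds at most $2$
dimensions to the preceding term.
\end{proof}

Let $\cC\subset G$ be the union of the sets
\[
\big(S+s_1S+\dots+s_1\cdots s_jS\big)\times\{s_1\cdots s_j\}
\]
over all $0\le j\le1.7\,n$ and all $s_1,\dots,s_j\in\Sigma$. By Lemma
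\ref{lm:slow},
\[
|\cC|\le\sum_{j\le1.7n}\big(q(q+1)\big)^jq^{0.1n+2j}
\le2(q+1)^{6.8n}q^{0.1n}\le2q^{6.91n}=o(|G|).
\]

Start the walk at $a=(\theta,y)$. A stride changes $(v,g)$ into
$(v+ge+gse',gs)$ with $e,e'\in S$. An edge of type 2, 3 or 5 leaves $g$ unchanged
and adds an element of $gS$ to $v$. Hence, if no shortcut is taken, the walk
remains in $\theta\cC\times\cB$ until time $1.7\,n$. Lemma \ref{lm:rare}(a) now
gives
\begin{equation}\label{eq:lower}
\cD_a(t)\ge\frac12-o(1)\qquad\text{for all }t\le1.7\,n,
\end{equation}
whatever the choice of $u_1,\dots,u_K$.

\section{The upper bound}\label{sec:upper}

\subsection{Two lemmas}
A word $s_1\cdots s_j$ over $\Sigma$ spells out a word of length $2j$ in the
letters $\xi_c$. Repeatedly deleting pairs of adjacent equal letters leaves a
reduced word of even length $2r$. We call $r$ the \emph{height} of
$s_1\cdots s_j$. We also associate with the word the subspace
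\[
U(s_1,\dots,s_j):=E_0+s_1E_0+\dots+s_1\cdots s_jE_0\subset V .
\]
The first lemma says that this subspace grows quickly over short times. The
second will put independent translates of such subspaces in general position.
They are proved in Sections \ref{sec:fast} and \ref{sec:char}.

\begin{lemma}[Fast initial growth]\label{lm:fast}
If $j\le L$ and the word $s_1\cdots s_j$ has height at least $L/2$, then
$U(s_1,\dots,s_j)$ has dimension at least $6L$, and all its non-zero elements are
invertible matrices.
\end{lemma}

\begin{lemma}[Equidistribution]\label{lm:char}
Let $U\subset V$ be an additive subgroup whose non-zero elements are invertible,
and let $\chi$ be a non-trivial additive character of $V$. If $g$ is uniform on
$\Lambda$, then
\[
\PP(\chi\equiv1\text{ on }gU)\le\frac1{|U|}+q^{-n}.
\]
\end{lemma}

\subsection{A favourable scenario}
By symmetry, we may assume that $(v_0,g_0)$ is the identity of $G$. The starting
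point $y_0\in\cB$ is arbitrary. Set
\[
t_\star:=2KL\in(1.6\,n-800,\ 1.6\,n].
\]
We split the first $t_\star$ steps into $K$ blocks of $2L$ steps, and each block
into two halves.

We generate the walk in three stages. First we reveal its \emph{skeleton}. This
records which steps are strides and, for every other step, which of the $2b$
edges of types 2 to 5 is used. Next we reveal the generator $s\in\Sigma$ of each
stride. Finally we reveal the elements $e,e'\in E$ of each stride. Given the
skeleton, all the variables of the last two stages are independent and uniform.
The law of these data does not depend on $u_1,\dots,u_K$.

Let $\cA$ be the event that, for each $i\le K$, block $i$ contains exactly one
shortcut, which occurs in the first half of the block and uses $\delta=(0,u_i)$.
By Lemma \ref{lm:rare}(b), the first half of a block contains a shortcut with
conditional probability at least $c_0$. The first such shortcut is uniform among
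the $2K$ possibilities. By Lemma \ref{lm:rare}(a), no other shortcut follows
within the block with conditional probability at least $1/2$. Thus
\begin{equation}\label{eq:A}
\PP(\cA)\ge\Big(\frac{c_0}{4K}\Big)^K=:2\varepsilon .
\end{equation}

Let $\cR$ be the event that at least $1.58\,n$ of the first $t_\star$ steps are
strides, and that the strides in the second half of each block form a word of
height at least $L/2$. We claim that
\begin{equation}\label{eq:R}
\PP(\cR)=1-o(1).
\end{equation}
Indeed, each step is a stride with probability $1-2/A$, independently of the
past. A stride raises the height of the current word by $1$, unless its first
letter equals the last letter of the reduced word. That has conditional
probability at most $1/(q+1)$. So each step raises the height with conditional
probability at least $0.99$, and no step lowers it by more than $1$. The claim
follows from the law of large numbers for binomial variables.

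Let $Y_i$ be the $\Lambda$-coordinate in the middle of block $i$. Let $U_i$ be the
subspace $U(s_1,\dots,s_j)$ associated with the strides in the second half of
that block. Our last event is
\[
\cV:=\{Y_1U_1+\dots+Y_KU_K=V\}.
\]
For given $u_1,\dots,u_K$, the three events $\cA,\cR,\cV$ are determined by the
first two stages.

\subsection{Choice of the shortcuts}
Let $u_1,\dots,u_K$ be independent and uniform on $\Lambda$. Condition on an
outcome of the first two stages that belongs to $\cA\cap\cR$. The subspaces $U_i$
are then fixed. Moreover, with $Y_0=1$,
\[
Y_i=Y_{i-1}\,w_i\,u_i\,w_i'\qquad(1\le i\le K),
\]
where $w_i,w_i'$ are fixed products of elements of $\Sigma$. Hence
$Y_1,\dots,Y_K$ are independent and uniform on $\Lambda$.

If $\cV$ fails, then some non-trivial character of $V$ is trivial on every
$Y_iU_i$. By Lemmas \ref{lm:fast} and \ref{lm:char}, this has conditional
probability at most
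\[
q^{4n}\big(q^{-6L}+q^{-n}\big)^K\le2^Kq^{4n-2400L}\le q^{-n/2}.
\]
There are at most $n$ choices for $y_0$. Also, \eqref{eq:simple} holds with
probability $1-o(1)$. By Markov's inequality, we can therefore fix
$u_1,\dots,u_K$ so that $X$ is simple and
\[
\PP(\cA\cap\cR\cap\cV^c)\le q^{-n/4}\qquad\text{for every }y_0\in\cB .
\]
Together with \eqref{eq:A} and \eqref{eq:R}, this yields
\begin{equation}\label{eq:good}
\PP(\cA\cap\cR\cap\cV)\ge2\varepsilon-o(1)\qquad\text{for every }y_0\in\cB .
\end{equation}

\subsection{Conclusion}
Define a sub-probability measure on the vertices by
\[
\nu(v,g,y):=\PP\big((v_{t_\star},g_{t_\star},y_{t_\star})=(v,g,y),\
\cA\cap\cR\cap\cV\big).
\]
We show that its density with respect to $\pi$ is small in $L^2(\pi)$.

Condition on the first two stages. Then $v_{t_\star}$ is a fixed vector plus a
sum of independent uniform elements of subgroups $gE$, where $g$ runs over the
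$\Lambda$-coordinates just before and just after each stride. It is thus uniform
on a coset of the sum of those subgroups. On $\cA\cap\cR$, this sum contains each
$Y_iU_i$. So on $\cA\cap\cR\cap\cV$, the vector $v_{t_\star}$ is uniform on $V$.

Now condition only on a skeleton $\omega$ having $j\ge1.58\,n$ strides, and let
$\mu_\omega$ be the conditional law of $g_{t_\star}$. It is obtained from a Dirac
mass by applying $M$ exactly $j$ times, with some right translations in between.
By \eqref{eq:M},
\[
|\Lambda|\sum_{g}\mu_\omega(g)^2\le1+q^{3n}(3/q)^{2j}
\le1+\big(3^{3.16}q^{-0.16}\big)^n\le2 .
\]
The previous paragraph shows that $\nu(v,g,y)$ is at most the average of
$\mu_\omega(g)/|V|$ over such skeletons. By convexity of the norm,
\[
\|\nu/\pi\|_{L^2(\pi)}\le\sqrt2\,|\cB|\le2n .
\]

Let $|\nu|$ denote the mass of $\nu$, and let $t\ge1.61\,n$. Proposition
\ref{pr:expansion} and the Cauchy--Schwarz inequality give
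\[
\big\|\nu P^{t-t_\star}-|\nu|\pi\big\|_1\le2n\,(1-\gamma_0)^{0.01n}=o(1).
\]
Since $P^t(a,\cdot)\ge\nu P^{t-t_\star}$, we deduce from \eqref{eq:good} that
\[
\cD_a(t)\le1-|\nu|+o(1)\le1-2\varepsilon+o(1).
\]
Combined with \eqref{eq:lower}, this proves part (iii) of Theorem
\ref{thm:main}. It remains to prove Proposition \ref{pr:expansion} and Lemmas
\ref{lm:rare}, \ref{lm:fast} and \ref{lm:char}.

\section{Proof of Lemma \ref{lm:char}}\label{sec:char}

Fix a non-trivial additive character $\psi$ of $R$. Then
$\chi(v)=\psi(\tr(\eta v))$ for some non-zero $\eta\in V$. By orthogonality of
characters,
\[
\PP(\chi\equiv1\text{ on }gU)=\frac1{|U|}\sum_{v\in U}\EE\big[\psi(\tr(v\eta g))\big].
\]
The term $v=0$ contributes $1/|U|$. For every other $v\in U$, the matrix
$W=v\eta$ is non-zero. It thus suffices to prove that
$|\EE[\psi(\tr(Wg))]|\le q^{-n}$ whenever $W\neq0$.

Let $W_1,W_2$ be the rows of $W$, and let $g^1,g^2$ be the columns of $g$, so that
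$\tr(Wg)=W_1g^1+W_2g^2$. Suppose that $W_2\ne0$; the other case is symmetric. The
column $g^1$ is uniform on $R^2\setminus\{0\}$. Given $g^1$, the column $g^2$ is
uniform on an affine line with direction $g^1$. The conditional expectation of
$\psi(\tr(Wg))$ therefore vanishes unless $W_2g^1=0$. This last event has
probability $1/(|R|+1)\le q^{-n}$. \qed

\section{Proof of Lemma \ref{lm:fast}}\label{sec:fast}

For $0\le i\le j$, let $r_i$ be the height of $s_1\cdots s_i$. Since $\xi_c^2=z$,
we have $s_1\cdots s_i=\rho(w_i)$ with
\[
w_i=z^{-r_i}\,\xi_{c_1}\cdots\xi_{c_{2r_i}}\in\cO[1/z],
\]
where consecutive letters are distinct.

At $x=1$, the matrix $\xi_c$ is the product of the column $(1,\bar c)^{\top}$ and
the row $(1,c)$. The product of the row $(1,c)$ and the column
$(1,\bar c')^{\top}$ is $1+c/c'$, which is non-zero when $c\ne c'$. Hence
$\xi_{c_1}\cdots\xi_{c_{2r_i}}$ does not vanish at $x=1$. In other words, $w_i$
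has a pole of order exactly $r_i$ there.

Matrices with poles of distinct orders are linearly independent over $\F_q$. The
sequence $(r_i)$ starts at $0$, increases by at most $1$ at a time, and ends at
$r_j\ge L/2$. It follows that
\[
T:=z^L\operatorname{span}_{\F_q}\{w_0,\dots,w_j\}
\]
has dimension at least $L/2$. Since $r_i\le L$, we also have $T\subset\cO_{2L}$.

If $[\alpha,\beta]\in\cO_{2L}$, then $\alpha$ and $\beta$ have degree at most
$L$. The sum
\[
T':=T+x^{L+1}T+\dots+x^{11(L+1)}T
\]
is therefore direct, and $\dim T'\ge6L$. Moreover,
$T'\subset\cO_{24(L+1)}\subset\cO_{n-1}$. As $x$ is central, we have
$U(s_1,\dots,s_j)=\rho(z^{-L}T')$. Both claims now follow from \eqref{eq:inv}.
\qed

\section{Proof of Proposition \ref{pr:expansion}}\label{sec:expansion}

\subsection{The strides}
For a subgroup $J\le G$, let $\Pi_J$ be the orthogonal projection on $\ell^2(G)$
that averages over right multiplication by $J$. We view $E$ and $\Lambda$ as
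subgroups of $G$, and we let $M$ act on $\ell^2(G)$ by right multiplication. The
transition operator of the strides is then $\Pi_EM\Pi_E$. Applying \eqref{eq:M}
on each coset of $\Lambda$ gives $\|M-\Pi_\Lambda\|\le3/q$.

Restrict all operators to functions with mean zero. Then
\[
\|\Pi_E\Pi_\Lambda\Pi_E\|=\|\Pi_E\Pi_\Lambda\|^2=\|\Pi_\Lambda\Pi_E\Pi_\Lambda\|.
\]
The range of $\Pi_\Lambda$ consists of the functions of $v$ alone. On such
functions, $\Pi_\Lambda\Pi_E\Pi_\Lambda$ is the transition operator of
$v\mapsto v+ge$, with $g\in\Lambda$ and $e\in E$ independent and uniform. Its
eigenvalue on a non-trivial character $\chi$ is
$\PP(\chi\equiv1\text{ on }gE)$. The non-zero elements of $E$ are invertible
scalars, so Lemma \ref{lm:char} bounds this by $q^{-12}+q^{-n}$. Altogether, on
functions with mean zero,
\begin{equation}\label{eq:strides}
\|\Pi_EM\Pi_E\|\le\frac3q+q^{-12}+q^{-n}\le\frac12 .
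\end{equation}

\subsection{The base}
For $\varphi\colon\cB\to\mathbb R$, we have
$\langle\varphi,(I-Q)\varphi\rangle=(D_{\rm tree}+D_{\rm leaf})/d$, where
\[
D_{\rm tree}:=\sum_{y\ne o}\big(\varphi(y)-\varphi(\text{parent of }y)\big)^2,
\qquad
D_{\rm leaf}:=\frac m2\sum_{y\in B_h}\sum_{\sigma\in F}
\big(\varphi(y)-\varphi(y\sigma)\big)^2 .
\]
Subtract a constant so that $\varphi$ has mean zero on $B_h$, and set
$\Phi_i:=\sum_{y\in B_i}\varphi(y)^2$. Since $m\ge b/(2|F|)$, inequality
\eqref{eq:T} gives $\Phi_h\le CD_{\rm leaf}/b$.

For $y\notin B_h$, averaging over the $b$ children $y'$ of $y$ gives
\[
\varphi(y)^2\le\frac2b\sum_{y'}\Big(\varphi(y')^2+(\varphi(y)-\varphi(y'))^2\Big).
\]
Summing over such $y$, we obtain
\[
\sum_{i<h}\Phi_i\le\frac2b\Big(\sum_{i\le h}\Phi_i+D_{\rm tree}\Big).
\]
As $b\ge4$, it follows that
\[
\sum_{i\le h}\Phi_i\le2\Phi_h+\frac4bD_{\rm tree}
\le\frac Cb\,(D_{\rm tree}+D_{\rm leaf}).
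\]
The left-hand side can only decrease if we recentre $\varphi$ at its mean over
$\cB$. Since $d=Ab$, the spectral gap of $Q$ is at least an absolute constant
$\gamma_0$, which we may take smaller than $1/4$. The eigenvalues of $Q$ are
non-negative because $Q(y,y)\ge1-2/A\ge1/2$.

\subsection{The whole graph}
The functions that are constant on each fibre $G\times\{y\}$ form a subspace
invariant under $P$, and $P$ acts on it as $Q$. Since $P$ is symmetric, it also
preserves the orthogonal complement, which consists of the functions with mean
zero on every fibre. The matrix $P$ is a convex combination of the stride
operator, with weight $1-2/A$, and of another symmetric stochastic matrix. By
\eqref{eq:strides}, its norm on the complement is at most $1/2+1/A\le3/4$. Hence
$\lambda(X)\le1-\gamma_0$. \qed

\section{Proof of Lemma \ref{lm:rare}}\label{sec:rare}

A step is a shortcut with probability $p:=2K/(Ab)$ if the base coordinate is at
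$o$, and with probability $0$ otherwise. Let $Z_t$ count the shortcuts among the
first $t$ steps, starting from $y\in\cB$. Then $\EE[Z_t]=p\sum_{s<t}Q^s(y,o)$. By
Proposition \ref{pr:expansion},
\begin{equation}\label{eq:Q}
\Big|Q^s(y,o)-\frac1{|\cB|}\Big|\le(1-\gamma_0)^s .
\end{equation}
Using $|\cB|\ge n/b$, we get
\[
\EE[Z_{2n}]\le p\Big(2b+\frac1{\gamma_0}\Big)=\frac{4K}A+\frac{2K}{Ab\gamma_0}
\le\frac12,
\]
provided that $b_0$ is large enough. Markov's inequality gives (a).

For (b), note that \eqref{eq:Q} gives $Q^s(y,o)\ge1/(2|\cB|)$ for all $s\ge L/2$.
Since $|\cB|\le2n/b$ and $L\sim n/500$, this implies
\[
\EE[Z_L]\ge p\cdot\frac L3\cdot\frac b{4n}\ge c .
\]
On the other hand, applying the bound on $\EE[Z_{2n}]$ just after the first
shortcut shows that $\EE[Z_L\mid Z_L\ge1]\le3/2$. Therefore
$\PP(Z_L\ge1)\ge\frac23\EE[Z_L]\ge c_0$. \qed

\end{document}
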